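\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\J}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fh}{\mathfrak h}

\title{Fractional minimal graphs from singular minimizing cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Figalli and Valdinoci showed that a nonplanar entire fractional minimal graph in $\R^{n+1}$ can exist only if there is a singular minimizing cone in $\R^n$. We prove converse statements for complete graphs, in every dimension and for every perimeter exponent. A minimizing cone with smooth link and a noncontractible phase always produces a nonplanar complete minimal graph. For a symmetry group without fixed vectors, invariant singular cones and invariant nonplanar complete graphs exist in exactly the same cases. Under a spectral condition, which every minimizing Lawson cone satisfies, the graph can be taken asymptotic to the cylinder over the given cone. Neither strict stability nor strict minimality is assumed.
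\end{abstract}
\maketitle

\noindent\textbf{Mathematics Subject Classification (2020).} 53A10, 49Q05, 35R11.

\noindent\textbf{Keywords.} Fractional minimal surfaces, Bernstein problem, minimizing cones, Jacobi fields.

\section{Introduction}

Fix $0<\sigma<1$. In $\R^N$ put $K(X)=|X|^{-N-\sigma}$ and $L(A,B)=\int_A\int_BK(X-Y)\dd X\dd Y$. The fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS} is
\[
P_\sigma(E;U)=L(E\cap U,E^c)+L(E\setminus U,U\setminus E).
\]
We call $E$ a minimizer in an open set if it minimizes $P_\sigma$ under changes compactly supported there. At smooth boundary points a minimizer satisfies
\begin{equation}\label{eq:H}
H_E^\sigma(X)=\PV\int_{\R^N}\big(\chi_{E^c}-\chi_E\big)(Y)\,K(X-Y)\dd Y=0 .
\end{equation}
A \emph{minimizing cone} is an open, dilation invariant minimizer $C$ in $\R^n$, $n\ge2$, different from $\emptyset$ and $\R^n$. Its \emph{phases} are $C$ and $\R^n\setminus\overline C$. It is \emph{singular} if it is not a half-space, and it has \emph{smooth link} if $\partial C\setminus\{0\}$ is smooth.

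This paper concerns the relation between singular cones and the Bernstein problem. For the area functional the first singular cone appears in $\R^8$ and the first nonplanar entire graph in $\R^9$ \cite{DG,Simons,BDG}. For $P_\sigma$ the first dimension $n_*(\sigma)$ containing a singular cone is in general unknown. One has $n_*\ge4$ \cite{SV,Th} and $n_*\le8$ \cite{DPW2}, with $n_*=8$ for $\sigma$ near one \cite{CV,NP} and $n_*\le7$ for small $\sigma$ \cite{Pa}.

Figalli and Valdinoci \cite{FV} proved that entire minimal graphs over $\R^n$ are affine when $n<n_*$. In the other direction, graphs have been built over two particular cones. Del Pino and Wei treated the Simons cone, first for $\sigma$ near one \cite{DPW1} and then for all $\sigma$ \cite{DPW2}. Gui, Qian, Wei and Zhao treated the Lawson cone of type $(4,3)$ \cite{GQWZ2}. We ask whether the existence of a singular cone is by itself enough to produce a graph. We work in the class obtained by taking limits of graphs, which corresponds to the generalized solutions of the classical theory \cite[Chapter 16]{Gi}.

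\begin{definition}
A \emph{complete $\sigma$-minimal graph} is the boundary of a minimizer in $\R^{n+1}$ of the form $F=\{(x,t):t<u(x)\}$, where $u:\R^n\to[-\infty,\infty]$ is continuous, and is smooth on the nonempty open set $\Omega=\{|u|<\infty\}$. It is \emph{entire} if $\Omega=\R^n$.
\end{definition}

Such a graph is a smooth, properly embedded hypersurface without boundary.

There are two obstacles to a general construction. The first is that graphs close to $C\times\R$ may degenerate, on rescaling, to vertical cylinders. The second is that a minimizing cone need not be strictly stable or strictly minimizing, and then there is no margin from which to build barriers. In the fractional problem such degeneracy is to be expected, because these properties depend on $\sigma$. For example, the Lawson cones in $\R^7$ lose stability at interior values of $\sigma$ \cite{GQWZ1}.

Our main result replaces all quantitative information on the cone by a topological condition.

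\begin{theorem}\label{thm:top}
Let $C\subset\R^n$ be a minimizing cone with smooth link, and suppose that one of its phases is not contractible. Then there is a nonplanar complete $\sigma$-minimal graph in $\R^{n+1}$. It has a horizontal tangent plane.
\end{theorem}

In dimension $n_*$ every minimizing cone has smooth link, by dimension reduction \cite{CRS}. Thus Bernstein's theorem for complete graphs fails over $\R^{n_*}$, unless both phases of every singular cone in $\R^{n_*}$ are contractible. Over $\R^n$ with $n<n_*$ it holds, by Lemma~\ref{lem:down} below.

With symmetry we obtain an equivalence, and no assumption on the singular set is needed. Subgroups of $O(n)$ act on $\R^n\times\R$ through the first factor.

\begin{theorem}\label{thm:sym}
Let $G\subset O(n)$ be a compact group which fixes no nonzero vector, for instance $G=\{\pm I\}$. There is a nonplanar $G$-invariant complete $\sigma$-minimal graph in $\R^{n+1}$ if and only if there is a singular $G$-invariant minimizing cone in $\R^n$.
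\end{theorem}

These two theorems do not identify the cone at infinity. For that purpose put $r=|x|$ and
\[
Q_R=B_R\times(-R,R),\qquad D(F,R)=R^{-n-1}\big|\big(F\triangle(C\times\R)\big)\cap Q_R\big| .
\]
A singular minimizing cone with smooth link carries a positive Jacobi field $r^{-m}\phi$ with $0<m\le(n-2-\sigma)/2$; see Section~\ref{sec:jacobi}.

\begin{theorem}\label{thm:cone}
Let $C\subset\R^n$ be a singular minimizing cone with smooth link, invariant under a compact, possibly trivial, group $G\subset O(n)$. Assume that
\begin{equation}\label{eq:gap}
\text{no nonzero $G$-invariant Jacobi field is homogeneous of degree in }(-m,1-m].
\end{equation}
Then for every $\alpha\in(0,m)$ there is a $G$-invariant complete $\sigma$-minimal graph $\partial F$ with
\[
D(F,R)\le R^{-\alpha}\qquad(R\ge1).
\]
In particular $R^{-1}F\to C\times\R$ as $R\to\infty$. Condition \eqref{eq:gap} holds whenever $G$ is transitive on the link.
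\end{theorem}

The last assertion covers each Lawson cone of \cite{DDPW} at every $\sigma$ for which it minimizes, including the endpoints of that range.

These results fall short of the full converse to \cite{FV} in two respects. We do not prove that the graphs are entire. We also do not treat a cone which has both phases contractible, whose symmetries fix a nonzero vector, and which violates \eqref{eq:gap}.

\subsection{Relation with earlier constructions}

The graphs of \cite{DPW1} come from gluing, and those of \cite{DPW2} from explicit barriers in the manner of \cite{BDG}. Both arguments depend on computations special to the Simons cone. In return they give entire graphs with sharp growth, which we do not recover.

For the area functional, Simon \cite{Si} constructed entire graphs by rescaling solutions of Dirichlet problems with large data. He assumed strict minimality and a condition on the Jacobi spectrum, of which \eqref{eq:gap} is an analogue. Theorem~\ref{thm:cone} follows his strategy without the strictness. The one-sided minimizers used in its proof are those of Hardt and Simon \cite{HS}, transplanted to the fractional setting. The Mellin argument of Section~\ref{sec:jacobi} extends the radial one in \cite[Section 2]{DPW1}.

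The hypothesis of Theorem~\ref{thm:top} is the one under which Ilmanen and White \cite{IW} bound the density of area-minimizing cones. They use it to force a singularity of mean curvature flow. Here it forces a critical point of a minimal graph. Normalizing a monotone solution at a center of symmetry, as in Theorem~\ref{thm:sym}, is an idea used by Jerison and Monneau \cite{JM} for the Allen--Cahn equation.

\subsection{Outline of the construction}

We solve the graph problem over $B_1$ with a steep exterior datum whose level sets are parallel to $\partial C$. The low superlevel sets of the solution contain $\overline C$, and the high ones lie in $C$. If there were no critical point in between, the gradient flow would contract every sphere in $C$ within $C$. Rescaling at a critical point gives a limit with a horizontal tangent plane, and such a limit is not a vertical cylinder.

For Theorem~\ref{thm:cone} we rescale instead at a radius where a weighted distance to $C\times\R$ reaches a small fixed value. The vertical derivative of the height is, in the linearized problem, a Jacobi field of one sign, and this forces the weighted distance to be attained near the chosen radius. If the limit were a cylinder, its linearization would have a sign near the vertex by \eqref{eq:gap}. That is impossible for a surface through the origin.

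\subsection{Organization of the paper}

Section~\ref{sec:monotone} treats monotone minimizers. Section~\ref{sec:top} proves Theorems~\ref{thm:top} and~\ref{thm:sym}. Sections~\ref{sec:jacobi} and~\ref{sec:near} study Jacobi fields and minimizers near the cone. Section~\ref{sec:final} proves Theorem~\ref{thm:cone}.

\subsection{Notation and analytic conventions}

A minimizer is identified with its measure-theoretic interior. We write $B_R$ for balls in $\R^n$ and $e=e_{n+1}$. The signed distance to $\partial C$, negative in $C$, is $d$, and $C_\eta=\{d<\eta\}$ for $\eta\in\R$. A set $F\subset\R^{n+1}$ is \emph{monotone} if its slices $F_t=\{x:(x,t)\in F\}$ are nonincreasing in $t$. It is a \emph{cylinder} if they do not depend on $t$.

We use the following known results.
\begin{itemize}
\item[(F1)] Minimizers in $U$ whose exterior data converge in $L^1_{\rm loc}$ subconverge in $L^1_{\rm loc}(\R^N)$ to a minimizer in $U$. The same holds for domains exhausting $\R^N$. Inside the domain, the sets, their complements and their boundaries converge locally in Hausdorff distance \cite{CRS}. In a ball, minimality extends to changes reaching the boundary \cite{Lo}.
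\item[(F2)] The convergence in (F1) is smooth near smooth points of the limit boundary \cite{CRS,BFV}. A minimizing boundary which is locally a Lipschitz graph is smooth \cite{FV}.
\item[(F3)] If $E\subset E'$ minimize in a ball and their boundaries meet in it, then $E=E'$ \cite{DSV}.
\item[(F4)] For each continuous $u_0:\R^n\to\R$ there is a unique minimizer in $B_1\times\R$ which agrees outside with the subgraph of $u_0$. It is the subgraph of a function bounded and smooth in $B_1$ \cite{CL}.
\item[(F5)] Let the subgraph of $u:\R^n\to\R$ minimize in $B_{2R}\times\R$, with $u$ bounded in $B_{2R}$. Then $u$ is smooth in $B_R$, and $|Du|$ is bounded there in terms of $n$, $\sigma$ and $R^{-1}\sup_{B_{2R}}|u|$ \cite{CC}.
\item[(F6)] Every blow-down of a nontrivial minimizer in $\R^N$ is a minimizing cone. If one of them is a half-space, so is the minimizer \cite{CRS,FV}.
\end{itemize}

\section{Monotone minimizers}\label{sec:monotone}

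We first record the usual exchange argument, keeping the exterior interaction.

\begin{lemma}\label{lem:comp}
Let $E,E'$ minimize in a ball $U$, and put $A=E\setminus E'$ and $A'=E'\setminus E$. Then
\[
L(A\cap U,A')\le L(A\cap U,A\setminus U).
\]
In particular, if $K*\chi_{A'}>K*\chi_{A\setminus U}$ in $U$, then $E\cap U\subset E'$.
\end{lemma}

\begin{proof}
Put $A_0=A\cap U$. Removing $A_0$ from $E$, and adding it to $E'$, gives
\[
L(A_0,E^c)\le L(A_0,E\setminus A_0),\qquad L(A_0,E')\le L(A_0,(E')^c\setminus A_0).
\]
The left sides are finite. Add the inequalities and cancel the interactions of $A_0$ with $E\cap E'$ and with $(E\cup E')^c$.
\end{proof}

For a monotone set put $F^+=\bigcup_tF_t$ and $F^-=\bigcap_tF_t$. If $F$ minimizes in $U\times\R$, then $F^\pm$ minimize in $U$. Indeed, $F^\pm\times\R$ are limits of vertical translates of $F$, so they minimize. Replace $F^\pm$ by a competitor for $|t|<T$. The energy changes by a fixed positive multiple of $T$ times the change in $\R^n$, plus $O(T^{1-\sigma})$. Letting $T\to\infty$ proves the claim.

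\begin{lemma}\label{lem:data}
Let $C$ be a minimizing cone, and let $E$ minimize in $B_1$ with exterior datum $C_\eta$. Then
\[
E\supset C_\eta\ \text{ if }\eta>0,\qquad E\subset\{d\le\eta\}\ \text{ if }\eta<0,\qquad E=C\ \text{ if }\eta=0 .
\]
The same holds for all slices of a monotone minimizer in $B_1\times\R$ with datum $C_\eta\times\R$.
\end{lemma}

\begin{proof}
For $\eta\ne0$, apply Lemma~\ref{lem:comp} to $E$ and the translates $C+z$ with $|z|<|\eta|$. For $\eta=0$, the set $E$ has the energy of $C$ and therefore minimizes in $B_2$. By Lemma~\ref{lem:comp}, $E$ and $C$ are ordered. Their boundaries meet, so they coincide by (F3). For the last assertion, apply the result to $F^\pm$.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $U$ be a ball or $\R^n$, and let $F$ be a monotone minimizer in $U\times\R$ which is not a cylinder.
\begin{itemize}
\item[(i)] Over $U$, the set $F$ is the subgraph of a continuous $u:U\to[-\infty,\infty]$.
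\item[(ii)] Suppose that $F$ is a limit of subgraphs of real-valued functions $u_k$, minimizing over domains which exhaust $U$. Then $u$ is smooth where it is finite.
\end{itemize}
\end{lemma}

\begin{proof}
A monotone set invariant under one nonzero vertical translation is a cylinder. Hence $F\subsetneq F+\tau e$ for all $\tau>0$. By (F3), each vertical line over $U$ meets $\partial F$ at most once. This defines $u$. The sets $\{u>t\}$ and $\{u<t\}$ are slices of the interior and of the exterior of $F$. They are open, so $u$ is continuous.

In (ii), (F1) gives $u_k\to u$ locally uniformly where $u$ is finite. By (F5), $u$ is locally Lipschitz there, and by (F2) its graph is smooth. The Lipschitz bound excludes vertical tangent planes.
\end{proof}

The reduction of \cite{DG,FV} extends to complete graphs.

\begin{lemma}\label{lem:down}
Every blow-down of a nonplanar complete $\sigma$-minimal graph is the cylinder over a singular minimizing cone in $\R^n$.
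\end{lemma}

\begin{proof}
By (F6), the blow-down is a monotone minimizing cone and is not a half-space. Suppose that it is not a cylinder. By Lemma~\ref{lem:graph}(i) it is the subgraph of a continuous $u$, homogeneous of degree one, with $u(0)=0$. Then $u$ is finite near the origin, and so everywhere. By (F5) it is smooth, hence linear, a contradiction.
\end{proof}

\section{The change of topology}\label{sec:top}

Let $C$ be a minimizing cone invariant under a compact group $G\subset O(n)$, and let $V$ be the subspace fixed by $G$. We prove the following common form of the two existence statements.

\begin{proposition}\label{prop:top}
Assume that $\partial C$ is smooth near each of its points in $V\setminus\{0\}$, and that $C\cap V$ is empty or not contractible. Then there is a nonplanar $G$-invariant complete $\sigma$-minimal graph with $u(0)=0$ and $Du(0)=0$.
\end{proposition}

\subsection{The steep graphs}

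Let $u_T$ be the solution given by (F4) with datum $-Td$, and let $F_T$ be its subgraph. By uniqueness $u_T$ is $G$-invariant. Hence $Du_T(x)\in V$ for $x\in V\cap B_1$.

Fix $\eta>0$. As $T\to\infty$, the exterior data of $F_T\mp\eta Te$ converge to $C_{\mp\eta}\times\R$. By Lemma~\ref{lem:data} and (F1), for large $T$ we have
\begin{equation}\label{eq:slices}
\{u_T\ge\eta T\}\cap\overline B_{3/4}\subset C,\qquad
\overline C\cap\overline B_{3/4}\subset\{u_T>-\eta T\}.
\end{equation}
Choose $\eta_k\to0$ and then $T_k\to\infty$ so that \eqref{eq:slices} holds. Write $u_k=u_{T_k}$, $F_k=F_{T_k}$, $a_k=\eta_kT_k$, and
\[
Z_k=\{x\in V\cap\overline B_{3/4}:|u_k(x)|\le a_k\}.
\]
The case $\eta=0$ of Lemma~\ref{lem:data} gives
\begin{equation}\label{eq:allheights}
F_k-t_ke\longrightarrow C\times\R\qquad\text{whenever }|t_k|\le a_k .
\end{equation}
Apply this with $t_k=u_k(x_k)$ for arbitrary $x_k\in Z_k$. By (F1), $\sup_{Z_k}|d|\to0$. If $x_k\to x\ne0$, then (F2) shows that the upward normal at $(x_k,u_k(x_k))$ tends to $(Dd(x),0)$. Thus, for large $k$,
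\begin{equation}\label{eq:transverse}
Du_k\ne0,\qquad Dd\cdot\frac{Du_k}{|Du_k|}\le-\frac12\qquad\text{on }Z_k\setminus B_{1/4}.
\end{equation}

\subsection{The critical point}

\begin{lemma}\label{lem:critical}
For all large $k$, the function $u_k$ has a critical point in $Z_k$.
\end{lemma}

\begin{proof}
Suppose that there is none along a subsequence. The field $Du_k/|Du_k|^2$ is then smooth near the compact set $Z_k$ and tangent to $V$. Along its trajectories $u_k$ increases at unit rate.

By \eqref{eq:transverse}, an arc of trajectory in $Z_k\setminus B_{1/4}$ has length at most $4\sup_{Z_k}|d|=o(1)$. A trajectory starting in $Z_k\cap\overline B_{1/4}$ therefore stays in $B_{1/2}$ until it reaches the level $a_k$. Let $\Pi_k(x)$ be the point reached, and put $\Pi_k(x)=x$ when $u_k(x)\ge a_k$. By \eqref{eq:slices}, this defines a continuous map
\[
\Pi_k:\overline C\cap V\cap\overline B_{1/4}\longrightarrow C\cap V .
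\]
Since $\sup_{Z_k}|d|\to0$, this map is the identity on any given compact subset of $C\cap V\cap\overline B_{1/4}$ once $k$ is large.

In particular $\Pi_k(0)\in C\cap V$, so this set is not empty. Let $f:S^j\to C\cap V$ be continuous, $j\ge0$. After a dilation its image lies in $B_{1/4}$. For large $k$, the maps $\Pi_k(\theta f)$, $0\le\theta\le1$, join a constant to $f$ within $C\cap V$. Thus $C\cap V$ is connected and all its homotopy groups vanish. It is open in $V$, so it is contractible by Whitehead's theorem. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Let $x_k\in Z_k$ be critical. Let $r_k\in(0,1/8]$ be the largest radius such that $|Du_k|\le1$ in $B_{r_k}(x_k)$. Since the limit in \eqref{eq:allheights} is a cylinder, $r_k\to0$. The functions
\[
v_k(x)=r_k^{-1}\big(u_k(x_k+r_kx)-u_k(x_k)\big)
\]
are $G$-invariant, and their subgraphs minimize over balls exhausting $\R^n$. For large $k$ they satisfy
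\begin{equation}\label{eq:normalized}
v_k(0)=0,\qquad Dv_k(0)=0,\qquad\max_{\overline B_1}|Dv_k|=1 .
\end{equation}
A subsequence of the subgraphs converges to a monotone minimizer in $\R^{n+1}$. It is not a cylinder, because $|v_k|\le1$ in $B_1$. By Lemma~\ref{lem:graph} its boundary is a complete graph, whose domain contains $\overline B_1$. By (F2), the normalization \eqref{eq:normalized} passes to the limit. The graph is therefore not a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:top} and~\ref{thm:sym}]
For Theorem~\ref{thm:top}, take $G$ trivial and apply the proposition to the noncontractible phase. In Theorem~\ref{thm:sym} we have $V=\{0\}$. The smoothness hypothesis is then vacuous and $C\cap V$ is empty, so the proposition gives the graph. Conversely, the cone given by Lemma~\ref{lem:down} inherits the invariance of the graph.
\end{proof}

\section{Jacobi fields on the cone and on the cylinder}\label{sec:jacobi}

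From now on $C$ is singular with smooth link. In particular $n\ge3$ \cite{SV}. Put $\Sigma=\partial C\setminus\{0\}$ and $\Lambda=\Sigma\cap S^{n-1}$. Let $S$ denote either $\Sigma$ or $\Sigma\times\R$, with outward normal $\nu$. The derivative of \eqref{eq:H} under a normal displacement $h$ is $-2\J h$, where
\[
\J h(X)=\PV\int_S\big(h(Y)-\nu(X)\cdot\nu(Y)\,h(X)\big)K(X-Y)\dd S_Y .
\]
Minimality gives $\int_\Sigma h\J h\le0$ for $h\in C_c^\infty(\Sigma)$; see \cite[Appendix B]{DDPW} for both facts. Locally $\J$ is an elliptic pseudodifferential operator of order $1+\sigma$. On functions independent of $t$, the operator of the cylinder is a positive multiple of that of the cone.

We also apply $\J$ to signed measures $\fh$ with $\int(1+|Y|)^{-N-\sigma}\dd|\fh|<\infty$. If $\fh=h\dd S$ near $X$ with $h$ smooth, take a cutoff $\zeta$ supported there and equal to one near $X$, and set
\[
\J\fh(X)=\J(\zeta h)(X)+\int(1-\zeta(Y))K(X-Y)\dd\fh(Y).
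\]
The following observation is our maximum principle:
\begin{equation}\label{eq:touch}
\text{if }\fh\ge0\text{ and }h(X)=0,\text{ then }\J\fh(X)=\int K(X-Y)\dd\fh(Y)\ge0 .
\end{equation}

\subsection{The indicial family}

Put $b=(n-\sigma)/2$. For $-\sigma<\Re z<n$ define an operator $J_z$ on $\Lambda$ by
\[
\J(r^{1-z}\varphi)=r^{-z-\sigma}J_z\varphi .
\]
In the variable $\ell=\log r$, its kernel off the diagonal is
\[
k_z(\omega,\omega')=\int_\R\cosh\big((z-b)\ell\big)\,k\dd\ell,\qquad
k=(2\cosh\ell-2\omega\cdot\omega')^{-(n+\sigma)/2}.
\]
The operator $J_b$ is self-adjoint, bounded above, and has compact resolvent. The kernel $k_z-k_b$ of $J_z-J_b$ is $O(|\omega-\omega'|^{3-n-\sigma})$. Hence this difference is bounded on $L^2(\Lambda)$, holomorphic in $z$, and even in $z-b$. We call $z$ a \emph{root} if $J_z$ has a nontrivial kernel.

For real $q$ the kernel $k_q$ is positive. The largest eigenvalue $\mu(q)$ of $J_q$ is therefore simple, with a smooth positive eigenfunction $\phi_q$. Differentiating the kernel shows that $\mu'(q)$ has the sign of $q-b$, and that $\mu''(b)>0$.

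Test stability with $r^{1-b}\phi_b$, cut off on long intervals of $\ell$. This gives $\mu(b)\le0$. On the other hand $J_11>0$, since $\nu$ is not constant, and so $\mu(1)>0$. Thus $\mu$ vanishes exactly at
\[
p\in(1,b]\qquad\text{and}\qquad p'=2b-p .
\]
It is negative between these points and positive outside $[p,p']$. We put $m=p-1$, $\phi=\phi_p$, and
\[
\psi=r^{1-p}\phi,\qquad
\psi'=\begin{cases}r^{1-p'}\phi,&p<p',\\ -r^{1-p}(\log r)\phi,&p=p'.\end{cases}
\]

\begin{lemma}\label{lem:roots}
Each closed substrip of $-\sigma<\Re z<n$ contains finitely many roots, and $J_z^{-1}$ is uniformly bounded there for large $|\Im z|$. All roots are real.
\end{lemma}

\begin{proof}
For $z=q+i\xi$, expansion of the square gives
\begin{equation}\label{eq:form}
-\Re\langle J_z\varphi,\varphi\rangle
=\frac12\iint_{\Lambda^2}\int_\R\cosh((q-b)\ell)\,k\,\big|\varphi(\omega)-e^{i\xi\ell}\varphi(\omega')\big|^2
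-\int_\Lambda(J_q1)|\varphi|^2 .
\end{equation}
For large $|\xi|$, restrict the triple integral to $|\omega-\omega'|\le1/|\xi|$ and $|\ell|\le\pi/|\xi|$. There $k\gtrsim|\xi|^{n+\sigma}$. After $k$ is replaced by this lower bound, the mixed term integrates to zero over the full period. Hence \eqref{eq:form} is at least $(c|\xi|^{1+\sigma}-c')\|\varphi\|^2$. The first assertion follows from the analytic Fredholm theorem.

If $q=b$, $\xi\ne0$ and $\varphi\neq0$, then \eqref{eq:form} is strictly larger than $-\langle J_b|\varphi|,|\varphi|\rangle\ge0$. Such a $z$ is not a root.

It remains to consider $w=(z-b)^2\notin\R$. On the whole sphere, $-k_z$ is a positive multiple of the kernel by which $(-\Delta)^{\sigma/2}$ acts on functions homogeneous of degree $-z$. On spherical harmonics of degree $j$ this action is multiplication by (see for instance \cite{DKK})
\[
\Theta_j(z)=2^\sigma\frac{\Gamma(\frac{j+z+\sigma}2)\Gamma(\frac{j+n-z}2)}{\Gamma(\frac{j+z}2)\Gamma(\frac{j+n-z-\sigma}2)}
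=\Theta_j(b)\prod_{l\ge0}\frac{1-w/(j+b+2l)^2}{1-w/(j+b+2l+\sigma)^2}.
\]
Up to a sign determined by $\Im w$, the argument of the product is the sum of the angles subtended at $w$ by the intervals $[(j+b+2l)^2,(j+b+2l+\sigma)^2]$. These intervals are disjoint, so the sum lies in $(0,\pi)$. Hence all $\Im\Theta_j(z)$ have the same strict sign.

The potential of the measure $\varphi\dd S_\Lambda$ with respect to $\Im k_z$ is continuous on the sphere. Expanding this measure in spherical harmonics, with Abel summation, we obtain $\Im\langle J_z\varphi,\varphi\rangle\ne0$ for smooth $\varphi\ne0$. So $z$ is not a root.
\end{proof}

\begin{proposition}\label{prop:liouville}
Let $0<\alpha\le q<n$. Suppose that $\J h=0$ on $\Sigma$ and
\[
\int_{\Sigma\cap B_R}|h|\lesssim R^{n-\alpha}+R^{n-q}\qquad(R>0).
\]
Then $h$ is a finite sum of terms $r^{1-z}(\log r)^j\varphi$, where $z\in[\alpha,q]$ is a root. If $h$ is $G$-invariant, only roots of the restriction of $J_z$ to invariant functions occur. The roots in $[p,p']$ contribute a linear combination of $\psi$ and $\psi'$.
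\end{proposition}

\begin{proof}
Interior estimates on annuli give $|h|\lesssim r^{1-\alpha}+r^{1-q}$, with the corresponding scaled bounds for derivatives. Use a radial cutoff to write $h=h_0+h_\infty$, where $h_0$ vanishes near infinity and $h_\infty$ near the vertex. Put
\[
f=r^\sigma\J h_0=-r^\sigma\J h_\infty .
\]
Then $f=O(r^\sigma)$ at zero and $f=O(r^{-n})$ at infinity, together with its derivatives in $\ell$. Its Mellin transform $\widehat f(z)=\int_0^\infty r^{z-1}f\dd r$ is holomorphic in $-\sigma<\Re z<n$ and decays rapidly on vertical lines.

We have $J_z\widehat{h_0/r}=\widehat f$ for $q<\Re z<n$, and $J_z\widehat{h_\infty/r}=-\widehat f$ for $-\sigma<\Re z<\alpha$. Mellin inversion gives, for small $\eta>0$,
\[
h=\frac1{2\pi i}\Big(\int_{\Re z=q+\eta}-\int_{\Re z=\alpha-\eta}\Big)r^{1-z}J_z^{-1}\widehat f(z)\dd z .
\]
By Lemma~\ref{lem:roots} this is the sum of the residues between the two lines. The argument restricts to invariant functions.

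There are no roots in $(p,p')$, since $\mu<0$ there. Near $p$ and $p'$, the singular part of $J_z^{-1}$ comes from $\mu(z)^{-1}$ times the principal spectral projection. If $p<p'$, both zeros of $\mu$ are simple. If $p=p'$, the zero is double and the projection is even in $z-b$. In both cases the residues lie in the span of $\psi$ and $\psi'$.
\end{proof}

\subsection{Monotone fields on the cylinder}

The next statement allows the measure to charge the axis $\{0\}\times\R$. This is why no strictness is needed later.

\begin{proposition}\label{prop:monotone}
Let $0<\alpha<m$. Let $\fh$ be a signed measure on $\R^{n+1}$ with $\partial_t\fh\le0$ and
\[
|\fh|(Q_R)\lesssim R^{n+1-\alpha}+R^{n+1}\qquad(R>0).
\]
Suppose that near each point of $(\Sigma\cap B_1)\times\R$ it has the form $h\dd S$ with $h$ smooth, and that $\J\fh=0$ at these points. Then $\partial_t\fh=0$.
\end{proposition}

\begin{proof}
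The distribution $\mathfrak w=-\partial_t\fh$ is a nonnegative measure. Testing with a cutoff gives $\mathfrak w(Q_R)\lesssim R^{-1}|\fh|(Q_{2R})$. In particular
\begin{equation}\label{eq:wmass}
\mathfrak w(Q_R)\lesssim R^{n-\alpha}\qquad(R\le1).
\end{equation}
By translation invariance $\J\mathfrak w=0$ on $(\Sigma\cap B_1)\times\R$. Suppose that $\mathfrak w\ne0$. Its density $W$ is then positive there, by \eqref{eq:touch}.

Choose $q$ with $\max\{1+\alpha,p-1\}<q<p$. Choose $r_1<1$ such that $r^{1-q}\phi_q<\psi$ for $r\le r_1$. Let $\zeta(t)$ be smooth, equal to $t^2$ for $|t|\le1$, at least one elsewhere, and constant for large $|t|$. For $\kappa>0$ put
\[
v=\mathbf 1_{\{r\le r_1\}}r^{1-q}\phi_q-(\kappa+\zeta(t))\psi .
\]
The set $\{v>0\}$ lies in $\{r\le r_1,\ |t|\le1\}$ and stays away from the axis.

Integration in the vertical variable gives
\[
\Big|\int_\R\frac{\zeta(t+\tau)-\zeta(t)}{(|y|^2+\tau^2)^{(n+1+\sigma)/2}}\dd\tau\Big|
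\lesssim\min\{|y|^{2-n-\sigma},|y|^{-n-\sigma}\}.
\]
Since $\J\psi=0$, it follows that $|\J(\zeta\psi)|\lesssim r^{1-p}$ for $r\le1$. For $r\le r_1/2$ the truncation contributes a bounded term, and hence
\[
\J v\ge c\,\mu(q)\,r^{-q-\sigma}-c'r^{1-p}.
\]
As $\mu(q)>0$ and $q>p-1$, this is positive for $r\le r_0$, with $r_0$ independent of $\kappa$.

Let $\lambda>0$ be the minimum of $W/v$ on $\{v>0\}$. Apply \eqref{eq:touch} to $\mathfrak w-\lambda v\dd S$. It shows that the minimum is not attained in $r\le r_0$. Thus $\lambda$ has a positive lower bound independent of $\kappa$.

Letting $\kappa\to0$, we find $W\gtrsim r^{1-q}$ for $|t|\le r$ and small $r$. Therefore $\mathfrak w(Q_R)\gtrsim R^{n+1-q}$ for small $R$. This contradicts \eqref{eq:wmass}, because $q>1+\alpha$.
\end{proof}

\section{Minimizers close to the cone}\label{sec:near}

\subsection{The linearized equation}

Let $E_0$ be $C$ or $C\times\R$, with regular boundary $S\subset\R^N$. Let $E_k$ minimize in an open set $U$, with $E_k\to E_0$ in $L^1_{\rm loc}(\R^N)$. By (F2), near compact subsets of $S\cap U$ the boundary $\partial E_k$ is a normal graph, of height $h_k$. Put
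\[
\tau_k=\int_{E_k\triangle E_0}(1+|Y|)^{-N-\sigma}\dd Y .
\]

\begin{lemma}\label{lem:lin}
On each compact subset of $S\cap U$, for large $k$, we have $|h_k|\lesssim\tau_k$. If $E_k\supset E_0$, then also $h_k\gtrsim\tau_k$. The constants do not depend on the sequence.

Suppose that $\tau_k\lesssim\delta_k\to0$. Along a subsequence, the measures $\fh_k=\delta_k^{-1}(\chi_{E_k}-\chi_{E_0})\dd Y$ converge weakly to a measure $\fh$, and $h_k/\delta_k\to h$ locally uniformly on $S\cap U$. The function $h$ is smooth, $\fh=h\dd S$ near $S\cap U$, and $\J\fh$ is constant there. This constant is nonpositive if $E_k\supset E_0$. It is zero if $|\fh_k|(\{|Y|<R\})\lesssim R^N$ for $R\ge1$, uniformly in $k$.
\end{lemma}

\begin{proof}
In a small coordinate cylinder $Z$ with base $B'\subset\R^{N-1}$, write $E_k$ and $E_0$ as the subgraphs of $f_k$ and $f$. Put $v=f_k-f$. Integrate \eqref{eq:H} along the axis of $Z$, for both sets, and subtract. On a smaller ball we obtain
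\begin{equation}\label{eq:difference}
\PV\int_{B'}\frac{a_k(y,y')\,(v(y)-v(y'))}{|y-y'|^{N+\sigma}}\dd y'+c_k(y)v(y)
=\int_{Z^c}(\chi_{E_k}-\chi_{E_0})(Y)\,K\big((y,f_k(y))-Y\big)\dd Y .
\end{equation}
Here
\[
a_k(y,y')=\int_0^1\Big(1+\frac{|(f+\theta v)(y)-(f+\theta v)(y')|^2}{|y-y'|^2}\Big)^{-(N+\sigma)/2}\dd\theta .
\]
The coefficient $c_k$ comes from moving the evaluation point in the nonsingular terms. It is bounded and converges uniformly. The kernel $a_k$ is symmetric and lies between two positive constants. The right side of \eqref{eq:difference} and $\|v\|_{L^1(B')}$ are both $O(\tau_k)$.

The local boundedness and H\"older estimates for symmetric kernels \cite{Ka,Co} now give $\|v\|_{C^\beta}\lesssim\tau_k$ on a smaller ball, for some $\beta>0$. The usual interpolation replaces the $L^2$ norm in those estimates by the $L^1$ norm.

Suppose that $E_k\supset E_0$. Fix a smooth bump function $\zeta\ge0$, and let $\theta$ be the largest constant with $v\ge\theta\zeta$. The $f_k$ are bounded in $C^2$, so $a_k(y,y+z)-a_k(y,y-z)=O(|z|)$. Hence the operator in \eqref{eq:difference} applied to $\zeta$ is bounded. At a contact point the equation gives
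\[
\int_{B'}(v-\theta\zeta)+\int_{(E_k\setminus E_0)\setminus Z}(1+|Y|)^{-N-\sigma}\dd Y\lesssim\theta .
\]
Thus $\tau_k\lesssim\theta$, which is the lower bound.

Finally, divide \eqref{eq:difference} by $\delta_k$ and pass to the limit against test functions. The limit is the linearization of \eqref{eq:H} at $E_0$, in the form
\[
\J\fh=-\lim_{R\to\infty}\lim_{k\to\infty}\int_{|Y|>R}K(Y)\dd\fh_k(Y),
\]
after passing to a further subsequence. This proves the assertions on the constant. Ellipticity gives the smoothness of $h$.
\end{proof}

By a diagonal argument, the lemma also applies to domains exhausting $\R^N$.

\subsection{One-sided barriers}

\begin{lemma}\label{lem:leaves}
For small $\delta>0$ there is a minimizer $M_\delta\supset C$ in $\R^n$ with $|(M_\delta\setminus C)\cap B_1|=\delta$. As $\delta\to0$, its height over each compact subset of $\Sigma$ is comparable to $\delta$. Moreover, for $p'<q<n$,
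\begin{equation}\label{eq:leafmass}
\limsup_{\delta\to0}\delta^{-1}|(M_\delta\setminus C)\cap B_\rho|\lesssim\rho^{n-q}\qquad(0<\rho\le1).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_\eta$ minimize in $B_1$ with datum $C_\eta$, $\eta>0$. By Lemma~\ref{lem:data}, it contains $C\cup B_\eta$ and tends to $C$ as $\eta\to0$. Given $R>1$, choose $\eta$ so that $|(RE_\eta\setminus C)\cap B_1|<\delta$. Increase the dilation factor until equality holds, and then let $R\to\infty$. This gives $M_\delta$.

By (F3), $M_\delta\to C$ as $\delta\to0$. The two bounds of Lemma~\ref{lem:lin} show that both the height and the weighted volume of $M_\delta\setminus C$ are comparable to $\delta$.

Let $\mathfrak g\ge0$ be a limit measure, with density $g>0$ on $\Sigma$. Then $\J\mathfrak g\le0$. Touch $g$ from below by a bump function on an annulus and use \eqref{eq:touch}. After scaling, this gives for each fixed $\beta>1$
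\begin{equation}\label{eq:harnack}
g\gtrsim\rho^{1-n}\mathfrak g(\overline B_\rho)\qquad\text{for }\rho\le r\le\beta\rho .
\end{equation}
Put $v=\mathbf 1_{\{r\ge\rho\}}r^{1-q}\phi_q-c_0\psi$, with $c_0$ fixed so that $v<0$ for $r\ge1$. For $r\ge2\rho$,
\[
\J v=\mu(q)r^{-q-\sigma}\phi_q-O(\rho^{n-q}r^{-n-\sigma}).
\]
This is positive for $r\ge\beta\rho$ when $\beta$ is large.

For small $\rho$, let $\lambda$ be the minimum of $g/v$ on $\{v>0\}$. By \eqref{eq:touch} it is attained in $\rho\le r\le\beta\rho$. Hence \eqref{eq:harnack} gives $\lambda\gtrsim\rho^{q-n}\mathfrak g(\overline B_\rho)$. Evaluation at a fixed small radius gives $\lambda\lesssim1$. This proves \eqref{eq:leafmass}.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $E_k$ minimize in $B_1$, and let $\delta_k\to0$. Suppose that $|d|\lesssim\delta_k$ on $(E_k\triangle C)\cap(B_2\setminus B_1)$, and that $\int_{(E_k\triangle C)\setminus B_1}|y|^{-n-\sigma}\dd y\lesssim\delta_k$. Then, for $p'<q<n$,
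\[
\limsup_{k\to\infty}\delta_k^{-1}|(E_k\triangle C)\cap B_\rho|\lesssim\rho^{n-q}\qquad(0<\rho\le1).
\]
\end{lemma}

\begin{proof}
Compare $E_k$ with $M=M_{A\delta_k}$, where $A$ is large and fixed. For large $k$, the set $E_k\setminus M$ does not meet $B_2\setminus B_1$. Its part outside $B_2$ has potential $O(\delta_k)$ in $B_1$, with a constant independent of $A$.

On the other hand, $|(M\setminus E_k)\cap B_2|\gtrsim A\delta_k$. So the potential of $M\setminus E_k$ is at least a constant times $A\delta_k$ in $B_1$. Lemma~\ref{lem:comp} gives $E_k\cap B_1\subset M$. Apply \eqref{eq:leafmass}, and repeat the argument for the complements.
\end{proof}

\subsection{Minimizers through the vertex}

Assume \eqref{eq:gap}. It says that no root for invariant functions lies in $[m,p)$. The roots are discrete, so after increasing $\alpha<m$ we may assume that
\begin{equation}\label{eq:alpha}
\text{no root for $G$-invariant functions lies in }[\alpha,p).
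\end{equation}

\begin{proposition}\label{prop:rigid}
For every $R_0\ge1$ there is $\delta_0>0$ with the following property. If $0<\delta<\delta_0$, no $G$-invariant minimizer $E$ in $\R^n$ satisfies $0\in\partial E$ and
\[
D(E\times\R,R)\le\delta R^{-\alpha}\quad(R\ge1),\qquad\text{with equality for some }R\in[1,R_0].
\]
\end{proposition}

\begin{proof}
Suppose that there are such sets $E_k$ with $\delta_k\to0$. Choose $q\in(p',n)$ so that $(p',q]$ contains no root. Lemma~\ref{lem:lin} supplies the height bound required in Lemma~\ref{lem:trap}. The latter shows that the measures $|\fh_k|$ do not concentrate at the vertex. Hence the limit is $h\dd S$, and $h\ne0$ by the case of equality.

The function $h$ satisfies the hypotheses of Proposition~\ref{prop:liouville}. By \eqref{eq:alpha}, it is a nonzero combination of $\psi$ and $\psi'$. Passing to complements if necessary, we find $r_0>0$ such that
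\[
h\ge\max\{2,cr^{1-p}\}\qquad\text{on }\Sigma\cap B_{2r_0}.
\]

Take a unit vector $e_0\in C$ and put $C^k=C-\delta_ke_0$. This open set contains the origin. On compact subsets of $\Sigma$ its height is at most $(1+o(1))\delta_k$.

Fix $\rho<r_0/2$. For large $k$, the set $C^k\setminus E_k$ does not meet $B_{r_0}\setminus B_\rho$. Its part outside $B_{r_0}$ has potential $O(\delta_k)$ in $B_\rho$, with a constant independent of $\rho$. The set $E_k\setminus C^k$ has volume at least $c\delta_k\rho^{n-p}$ in $B_{2\rho}\setminus B_\rho$. Its potential in $B_\rho$ is therefore at least $c\delta_k\rho^{-p-\sigma}$.

Choose $\rho$ small and then $k$ large. Lemma~\ref{lem:comp} gives $C^k\cap B_\rho\subset E_k$. Thus the origin is interior to $E_k$, a contradiction.
\end{proof}

\section{The graph asymptotic to a prescribed cone}\label{sec:final}

\subsection{The local solutions}

\begin{lemma}\label{lem:local}
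For small $\eps>0$ there is a $G$-invariant monotone minimizer $F_\eps$ in $B_1\times\R$ with exterior datum
\[
\{d(x)<a_\eps-\eps\arctan t\},\qquad|a_\eps|\le2\eps .
\]
It is a limit of minimizing subgraphs of real-valued functions. The origin is a smooth point of $\partial F_\eps$, and
\begin{equation}\label{eq:outer}
D(F_\eps,2)\gtrsim\eps,\qquad D(F_\eps,R)\lesssim\eps\quad(R\ge1).
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa>0$, the set $\{d<a-\eps\arctan t-\kappa t\}$ is the subgraph of a continuous function. Let $u_{a,\kappa}$ be the solution given by (F4). By uniqueness it is invariant, and $u_{a,\kappa}(0)$ is continuous in $a$.

Take $a=2\eps$, and let $F$ be a limit of the subgraphs as $\kappa\to0$. The set $F^-$ has datum $C_{(2-\pi/2)\eps}$, so by Lemma~\ref{lem:data} it contains a neighborhood of the origin. Thus $u_{2\eps,\kappa}(0)>0$ for small $\kappa$. In the same way $u_{-2\eps,\kappa}(0)<0$.

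Choose $a$ with $u_{a,\kappa}(0)=0$, and let $\kappa\to0$ along a subsequence. The limit $F_\eps$ has the origin on its boundary. Its datum is not a cylinder, so the origin is a smooth point by Lemma~\ref{lem:graph}.

The lower bound in \eqref{eq:outer} follows from the datum on $(B_2\setminus B_1)\times(-2,2)$. The sets $F_\eps^\pm$ have data $C_{a_\eps\pm\pi\eps/2}$. Lemma~\ref{lem:trap} gives $|(F_\eps^\pm\triangle C)\cap B_1|\lesssim\eps$. Every slice of $F_\eps$ lies between these two sets, and the upper bound follows.
\end{proof}

\subsection{The choice of scale}

For $0<\rho\le1$ define
\[
N_\eps(\rho)=\max_{\rho\le R\le2}(R/\rho)^\alpha D(F_\eps,R).
\]

\begin{lemma}\label{lem:scale}
There is $R_0\ge1$, independent of $\eps$ and $\rho$, such that if $N_\eps(\rho)\le1$, then the maximum is attained at some $R\le R_0\rho$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_k$, $\rho_k$ and maximum points $R_k$ with $R_k/\rho_k\to\infty$. Then $\rho_k\to0$ and $\delta_k:=D(F_{\eps_k},R_k)\to0$. By \eqref{eq:outer} and the choice of $R_k$, we have $\eps_k\lesssim\delta_k$. We pass to a subsequence along which $R_k$ converges.

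Suppose first that its limit is positive. Then $\delta_k\lesssim\eps_k$, and so
\[
D(F_{\eps_k},R)\lesssim\eps_k(R^{-\alpha}+1)\qquad(R\ge\rho_k).
\]
Apply Lemma~\ref{lem:lin} in $B_1\times\R$, normalizing by $\eps_k$. The limit measure satisfies the hypotheses of Proposition~\ref{prop:monotone}, so it is independent of $t$. But outside $\overline B_1\times\R$ its density is a constant minus $\arctan t$. This is a contradiction.

Suppose next that $R_k\to0$, and put $\widetilde F_k=R_k^{-1}F_{\eps_k}$. These sets minimize in domains exhausting $\R^{n+1}$. They satisfy
\[
D(\widetilde F_k,1)=\delta_k,\qquad
D(\widetilde F_k,R)\le\delta_kR^{-\alpha}\quad\Big(\frac{\rho_k}{R_k}\le R\le\frac2{R_k}\Big),
\]
and $D(\widetilde F_k,R)\lesssim\delta_k$ for larger $R$. Let $\fh$ and $\mathfrak v$ be limits of the measures $\fh_k$ and $|\fh_k|$ of Lemma~\ref{lem:lin}. Then
\begin{equation}\label{eq:variation}
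\mathfrak v(\overline Q_1)\ge1,\qquad\mathfrak v(Q_R)\le R^{n+1-\alpha}\quad(R>0).
\end{equation}
Proposition~\ref{prop:monotone} shows that $\fh$ is independent of $t$.

By monotonicity, the difference between $\fh_k$ and any fixed vertical translate has one sign. It tends to zero weakly, and hence locally in total variation. So $\mathfrak v$ is also independent of $t$. Since $n+1-\alpha>1$, the bound \eqref{eq:variation} shows that $\mathfrak v$ does not charge the axis.

Consequently $\fh=h\dd S$ and $\mathfrak v=|h|\dd S$. Here $h$ is a nonzero invariant Jacobi field on $\Sigma$, with $\int_{\Sigma\cap B_R}|h|\le R^{n-\alpha}$ for all $R>0$. By Proposition~\ref{prop:liouville}, $\alpha$ is a root for invariant functions. This contradicts \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
It suffices to treat $\alpha$ satisfying \eqref{eq:alpha}. Take $R_0$ from Lemma~\ref{lem:scale}, and then $\delta_0$ from Proposition~\ref{prop:rigid}. Since $C$ is singular, $D(H,1)$ has a positive minimum $\delta_1$ over all half-spaces $H$ with $0\in\partial H$. Fix $0<\delta<\min\{1,\delta_0,\delta_1\}$.

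The function $N_\eps$ is continuous, and $N_\eps(1)<\delta$ for small $\eps$. Because the origin is a smooth point, $\rho^{-1}F_\eps$ tends to a half-space as $\rho\to0$. Hence $N_\eps(\rho)>\delta$ for small $\rho$. Choose $\rho_\eps$ with $N_\eps(\rho_\eps)=\delta$. By \eqref{eq:outer}, $\rho_\eps\to0$ as $\eps\to0$.

A subsequence of $\rho_\eps^{-1}F_\eps$ converges to a $G$-invariant monotone minimizer $F$ in $\R^{n+1}$, with $0\in\partial F$ and
\[
D(F,R)\le\delta R^{-\alpha}\qquad(R\ge1).
\]
By Lemma~\ref{lem:scale}, equality holds for some $R\in[1,R_0]$. Proposition~\ref{prop:rigid} shows that $F$ is not a cylinder. A diagonal sequence exhibits $F$ as a limit of minimizing subgraphs of real-valued functions. By Lemma~\ref{lem:graph}, $\partial F$ is a complete $\sigma$-minimal graph.

Finally, if $G$ is transitive on $\Lambda$, the invariant functions on $\Lambda$ are the constants. The only real roots for them are the zeros $p$ and $p'$ of $\mu$. Neither lies in $[m,p)$, so \eqref{eq:gap} holds.
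\end{proof}

\end{document}
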